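\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathfrak C}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\tpsi}{\widetilde\psi}
\newcommand{\ls}{\lesssim}

\allowdisplaybreaks

\begin{document}

\title[Embeddings of $G\Gamma$ Spaces]{Embeddings of $G\Gamma$ Spaces in the Full Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the embedding $G\Gamma(r_1,q_1;w_1,\delta_1)\hookrightarrow G\Gamma(r_2,q_2;w_2,\delta_2)$ between generalized weighted Lorentz spaces for all $r_1,r_2\in(0,\infty)$, all $q_1,q_2\in(0,\infty]$ and all weights for which the spaces are nontrivial. This settles the case $q_2<q_1$, left open by Gogatishvili, Mihula, Pick, Tur\v{c}inov\'a and \"Unver, and covers the weak-type spaces as well. The norm of the embedding is equivalent to an explicit combination of integrals and suprema of the weights, with constants depending only on the exponents. The proof discretizes both spaces at once and turns the embedding into a diagonal operator between two mixed-norm sequence spaces.
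\end{abstract}

\maketitle

\section{Introduction}

Discretization turns a weighted norm into a sum over the blocks of a partition adapted to the weights. An embedding involves two norms, hence two partitions, and these are in general unrelated. The customary procedure keeps the partition of the domain space and treats the target norm by discrete and continuous Hardy inequalities. The answer to each of these depends on the ordering of the exponents, so the cases multiply.

In this paper we keep both partitions. The interval then splits into pieces on each of which at least one of the two partitions has only boundedly many blocks. On such a piece the problem is solved by H\"older's inequality, and the pieces can be counted by a double integral. This gives a characterization of the embeddings between $G\Gamma$ spaces with no restriction on the exponents.

Let $(\mathcal R,\mu)$ be a nonatomic $\sigma$-finite measure space of total measure $L\in(0,\infty]$, and let $f^*$ denote the nonincreasing rearrangement of a measurable function $f$ on $\mathcal R$. A \emph{weight} is a nonnegative measurable function on $(0,L)$. A weight $\delta$ is an \emph{inner weight} if its primitive $\Delta(t)=\int_0^t\delta$ is positive and finite on $(0,L)$. Primitives of other weights are denoted by the corresponding capitals. We write
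\[
\|h\|_{q,w}=\Big(\int_0^L|h|^qw\Big)^{\frac1q}\quad(0<q<\infty),\qquad \|h\|_{\infty,w}=\operatorname*{ess\,sup}_{(0,L)}|h|w .
\]
For $r\in(0,\infty)$, $q\in(0,\infty]$, a weight $w$ and an inner weight $\delta$, the space $G\Gamma(r,q;w,\delta)$ is defined by the functional
\[
\|f\|_{G\Gamma(r,q;w,\delta)}=\bigg\|\,t\mapsto\Big(\frac1{\Delta(t)}\int_0^tf^*(s)^r\delta(s)\,ds\Big)^{\frac1r}\bigg\|_{q,w}.
\]

This scale grew out of the spaces $\Lambda$ of Lorentz \cite{Lor} and $\Gamma$ of Sawyer \cite{Saw}. Its version with a constant inner weight is due to Fiorenza and Rakotoson \cite{FR}, and it contains the small Lebesgue spaces \cite{FK}. Embeddings and duals of the spaces $\Gamma$ were described in \cite{GHS,Sin,GP}. The method of discretization and antidiscretization was developed in \cite{GP}, and it was freed from non-degeneracy assumptions in \cite{EGO,KMT}.

We study the embedding
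\begin{equation}\label{E:emb}
G\Gamma(r_1,q_1;w_1,\delta_1)\hookrightarrow G\Gamma(r_2,q_2;w_2,\delta_2).
\end{equation}
As in \cite{GMPTU}, one parameter can be scaled away. Put $p=q_1/r_1$, $q=q_2/r_1$, $r=r_2/r_1$, $u=\delta_1$, $\delta=\delta_2$, $v=w_1$ and $w=w_2$, with $w_i^{r_1}$ in place of $w_i$ if $q_i=\infty$. For a nonincreasing function $f\colon(0,L)\to[0,\infty)$, let
\[
\|f\|_X=\Big\|\frac1U\int_0^{\,\cdot}fu\Big\|_{p,v},\qquad
\|f\|_Y=\Big\|\Big(\frac1\Delta\int_0^{\,\cdot}f^r\delta\Big)^{\frac1r}\Big\|_{q,w}.
\]
Let $C\in[0,\infty]$ be the least constant such that
\begin{equation}\label{E:C}
\|f\|_Y\le C\|f\|_X\quad\text{for all nonincreasing } f\colon(0,L)\to[0,\infty).
\end{equation}
Since $\mu$ is nonatomic, every nonincreasing step function with bounded support is a rearrangement. By monotone convergence, the norm of the embedding \eqref{E:emb} is therefore $C^{1/r_1}$.

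We need some notation to state the result. The fundamental functions of the two spaces are
\begin{equation}\label{E:fund}
\phi(x)=\Big\|\min\Big\{1,\frac{U(x)}U\Big\}\Big\|_{p,v},\qquad
\psi(t)=\Big\|\min\Big\{1,\frac{\Delta(t)}\Delta\Big\}^{\frac1r}\Big\|_{q,w}.
\end{equation}
Each of them is either positive and finite everywhere, or identically $0$, or identically $\infty$. In the last two cases the corresponding functional is trivial. Define $\rho,\alpha,\beta,\theta\in(0,\infty]$ by
\[
\frac1\rho=\Big(\frac1r-1\Big)_+,\quad \frac1\alpha=\Big(\frac1r-\frac1p\Big)_+,\quad
\frac1\beta=\Big(\frac1q-1\Big)_+,\quad \frac1\theta=\Big(\frac1q-\frac1p\Big)_+ .
\]
For $x,t\in(0,L)$, set
\[
g(x,t)=\frac{\psi(t)}{\phi(x)\Delta(t)^{\frac1r}}\times
\begin{cases}
\displaystyle\sup_{0<s\le t}\Delta(s)^{\frac1r}\min\Big\{1,\frac{U(x)}{U(s)}\Big\}&\text{if }r\ge1,\\[3mm]
\displaystyle\bigg(\int_0^t\Delta(s)^{\rho}\min\Big\{1,\frac{U(x)}{U(s)}\Big\}^{\rho}\delta(s)\,ds\bigg)^{\frac1\rho}&\text{if }r<1.
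\end{cases}
\]
We use two measures on $(0,L)$, the second only when $q<\infty$:
\[
d\nu_1(x)=\eta(x)\big(1-\eta(x)\big)\frac{u(x)}{U(x)}\,dx,\qquad d\nu_2(t)=\frac{w(t)}{\psi(t)^q}\,dt .
\]
Here
\[
\eta(x)=\frac{U(x)^p}{\phi(x)^p}\int_x^LU^{-p}v\quad\text{if }p<\infty,\qquad
\eta(x)=\frac{U(x)\Phi'(U(x))}{\Phi(U(x))}\quad\text{if }p=\infty,
\]
where $\Phi(\tau)=\inf\{a+b\tau: a,b\ge0,\ a+bU\ge\phi\}$ and $\Phi'$ is the right derivative. Thus $\Phi(U)$ is the least $U$-concave majorant of $\phi$. We write $\nu_i[x,t]$ for the measure of the interval with endpoints $x$ and $t$, taken in either order. Finally, let
\begin{align*}
\A(t)&=\sup_{x\in(0,L)}g(x,t)+\bigg(\int_0^Lg(x,t)^\alpha\,d\nu_1(x)\bigg)^{\frac1\alpha},\\
\B(x)&=\sup_{t\in(0,L)}g(x,t)+\bigg(\int_0^Lg(x,t)^\beta\,d\nu_2(t)\bigg)^{\frac1\beta},
\end{align*}
where an integral term is omitted if its exponent is infinite.

The symbols $\ls$ and $\approx$ denote one-sided and two-sided estimates with constants depending only on the exponents involved. The words ``boundedly many'' refer to a bound of the same kind.

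\begin{theorem}\label{T:main}
Let $0<p,q\le\infty$ and $0<r<\infty$. Let $u,\delta$ be inner weights, and let $v,w$ be weights such that $\phi$ and $\psi$ are positive and finite. Let $C$ be the optimal constant in \eqref{E:C}.

\textup{(i)} If $p\le q$, then $C\approx B_1+B_2$, where
\[
B_1:=\sup_{t\in(0,L)}\A(t),\qquad B_2:=\sup_{x\in(0,L)}\B(x).
\]

\textup{(ii)} If $q<p$, then $C\approx B_1+B_2+B_3$, where
\[
B_3:=\bigg(\int_0^L\int_0^L\frac{\A(t)^\theta+\B(x)^\theta}{\big(1+\nu_1[x,t]+\nu_2[x,t]\big)^3}\,d\nu_1(x)\,d\nu_2(t)\bigg)^{\frac1\theta}.
\]
The equivalence constants depend only on $p,q,r$.
\end{theorem}

One might expect that $B_3$ could be replaced by the two single integrals
\[
B_4:=\bigg(\int_0^L\A^\theta\,d\nu_2\bigg)^{\frac1\theta},\qquad B_5:=\bigg(\int_0^L\B^\theta\,d\nu_1\bigg)^{\frac1\theta}.
\]
The next result shows that this is possible for all weights exactly when $r\le q<p\le1$.

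\begin{theorem}\label{T:single}
In the setting of Theorem~\ref{T:main}, let $q<p$. Then $C\ls B_1+B_2+B_4+B_5$.

\textup{(i)} If $p\le1$, then $B_4\ls C$. If $p>1$, there are weights on $(0,1)$ with $C<\infty=B_4$.

\textup{(ii)} If $r\le q$, then $B_5\ls C$. If $q<r$, there are weights on $(0,1)$ with $C<\infty=B_5$.
\end{theorem}

The embedding \eqref{E:emb} was first studied by Gogatishvili, K\v{r}epela, Pick and Soudsk\'y \cite{GKPS}. Their duality argument requires $q\ge r$ and non-degenerate weights. Gogatishvili, Mihula, Pick, Tur\v{c}inov\'a and \"Unver \cite[Theorem~1.1]{GMPTU} removed both restrictions for $p\le q<\infty$ and a.e.\ positive weights, in seven cases, and left the range $q<p$ open. In their range, Theorem~\ref{T:main}(i) is another form of their result. For comparison, their function $\varphi$ is $\phi^p$, and their weight $\sigma$ is the density of $\phi^{-\alpha}\nu_1$ when $r<p$. The new content of Theorem~\ref{T:main} is part (ii), together with the infinite exponents. In particular, neither paper covers any part of the range $q<\min\{p,r\}$. Without the monotonicity constraint, \eqref{E:C} becomes an embedding between Ces\`aro spaces. That different problem was solved for all finite exponents by Gogatishvili and \"Unver \cite{GU}.

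Several of our tools are adaptations of known ones. The partitions in Section~\ref{S:prel} are a variant of the covering sequences of \cite{GP,EGO}. Lemmas~\ref{L:mass} and~\ref{L:count} are versions of results in \cite{GP,KMT} and of \cite[Lemma~4.1]{GMPTU}, and we prove them in the form we need. Passing to block sequence spaces in order to read off multipliers is the idea of Grosse-Erdmann's blocking technique \cite{GE}. What we add is a diagonal model that carries both partitions, their common coarsening, and the kernel in $B_3$ that counts the blocks of this coarsening.

Section~\ref{S:prel} introduces the partitions and relates them to $\nu_1$ and $\nu_2$. Section~\ref{S:disc} gives a discrete characterization of $C$, and Section~\ref{S:anti} compares the discrete quantities with continuous ones. Both theorems are proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prel}

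From now on, the assumptions of Theorem~\ref{T:main} are in force. All sequences and functions under a norm sign are nonnegative.

We use two elementary facts about sequences. Let $e_1,e_2\in(0,\infty]$. First, H\"older's inequality and its converse give
\begin{equation}\label{E:holder}
\sup_{a\neq0}\frac{\|\{a_kb_k\}\|_{\ell^{e_2}}}{\|a\|_{\ell^{e_1}}}=\|b\|_{\ell^e},\qquad \frac1e=\Big(\frac1{e_2}-\frac1{e_1}\Big)_+ .
\end{equation}
Second, for $\varepsilon>0$, summing a geometric series gives
\begin{equation}\label{E:conv}
\big\|\{2^{-\varepsilon|k-l|}a_l\}_l\big\|_{\ell^{e_1}}\ls\sup_l2^{-\frac\varepsilon2|k-l|}a_l,\qquad
\Big\|\Big\{\sup_l2^{-\varepsilon|k-l|}a_l\Big\}_k\Big\|_{\ell^{e_2}}\ls\|a\|_{\ell^{e_2}} .
\end{equation}

Put $D=\Delta^{1/r}$, $\tphi=U/\phi$ and $\tpsi=D/\psi$. By \eqref{E:fund}, the functions $\phi,\tphi,\psi,\tpsi$ are nondecreasing. They are continuous because $U$ and $D$ are. Define
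\[
\kappa_1(x,s)=\begin{cases}\phi(s)/\phi(x),&s\le x,\\ \tphi(x)/\tphi(s),&s\ge x,\end{cases}\qquad
\kappa_2(t,s)=\begin{cases}\psi(s)/\psi(t),&s\le t,\\ \tpsi(t)/\tpsi(s),&s\ge t.\end{cases}
\]
These kernels take values in $(0,1]$. Since $\kappa_2(t,s)=\frac{\psi(s)}{\psi(t)}\min\{1,D(t)/D(s)\}$, the definition of $\psi$ says that
\begin{equation}\label{E:repr}
\|\kappa_2(t,\cdot)/\psi\|_{q,w}=1\quad\text{for every }t\in(0,L).
\end{equation}

Let $\F_1$ be the class of functions $F\colon(0,L)\to[0,\infty]$ such that $\phi F$ is nondecreasing and $F/\tphi$ is nonincreasing. Let $\F_2$ be the class of those for which $\tpsi F$ is nondecreasing and $F/\psi$ is nonincreasing. Equivalently, for all $s,x,t$,
\begin{equation}\label{E:class}
F(s)\ge\kappa_1(s,x)F(x)\quad(F\in\F_1),\qquad F(s)\ge\kappa_2(t,s)F(t)\quad(F\in\F_2).
\end{equation}
For a nonincreasing $f$ and $e\in(0,\infty)$, set
\[
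R_ef(t)=\frac1{\tpsi(t)}\Big(\int_0^t(fD)^e\frac{\delta}{\Delta}\Big)^{\frac1e},\qquad
R_\infty f(t)=\frac1{\tpsi(t)}\sup_{(0,t]}fD .
\]
For $e<\infty$, the quotient $R_ef(t)/\psi(t)$ is a constant multiple of the $L^e$-mean of $f$ over $(0,t)$ with respect to $d(D^e)$. For $e=\infty$, it equals $\sup_sf(s)\min\{1,D(s)/D(t)\}$. In both cases it is nonincreasing, so $R_ef\in\F_2$. Moreover,
\begin{equation}\label{E:gR}
\|f\|_Y=\|R_rf/\psi\|_{q,w},\qquad g(x,t)=R_\rho f_x(t),\quad\text{where } f_x=\frac1{\phi(x)}\min\Big\{1,\frac{U(x)}U\Big\}.
\end{equation}
Thus $g(x,\cdot)\in\F_2$. Directly from the definition, $g(\cdot,t)\in\F_1$. Consequently, $\A\in\F_2$ and $\B\in\F_1$.

If $q=\infty$, then $w\le\psi$ a.e., because $\psi$ is continuous and $w\le\psi(t)$ a.e.\ on $(0,t)$. Together with \eqref{E:repr} and \eqref{E:class}, this yields
\begin{equation}\label{E:weak}
\|f\|_Y=\sup_{(0,L)}R_rf\qquad(q=\infty).
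\end{equation}
The functional $\|\cdot\|_X$ is the functional $\|\cdot\|_Y$ built from $(1,p,u,v)$ instead of $(r,q,\delta,w)$. Hence $\|f\|_X=\sup Pf$ if $p=\infty$, where
\[
Pf(x)=\frac1{\tphi(x)}\int_0^xfu .
\]

We may and do make the following two normalizations.

\emph{If $p=\infty$, then $\phi=\Phi(U)$.} Taking $a=\phi(x)$ and $b=\phi(x)/U(x)$ in the definition of $\Phi$, we get $\phi\le\Phi(U)\le2\phi$. If $v$ is replaced by $\Phi(U)$, then the fundamental function becomes $\Phi(U)$ and $\nu_1$ does not change. The quantities $\|f\|_X$ and $g$ change by a factor of at most $2$.

\emph{We have $\psi(0+)=0$.} For $q<\infty$, this holds by dominated convergence. For $q=\infty$, it holds once $w$ is replaced by $w\chi_{(\varepsilon,L)}$. As $\varepsilon\to0$, the resulting quantities $\|f\|_Y$, $C$ and $\psi$ increase to the original ones. So do $B_1$ and $B_2$, since for $q=\infty$ each of them is the supremum of the product of $\psi$ and a function independent of $w$.

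\smallskip

By a \emph{partition} we mean a decomposition of $(0,L)$ into disjoint nondegenerate intervals, called \emph{blocks}, indexed from left to right by consecutive integers. A block is \emph{interior} if it is neither the first nor the last one.

\begin{lemma}\label{L:part}
Let $h_1,h_2$ be continuous nondecreasing real functions on $(0,L)$. There is a partition such that, on each block, the smaller of the oscillations of $h_1$ and $h_2$ is at most $1$, with equality on interior blocks.
\end{lemma}

\begin{proof}
Fix $x_0\in(0,L)$. Given $x_k$ with $k\ge0$, let $x_{k+1}$ be the least $x\in(x_k,L)$ such that $\min_i(h_i(x)-h_i(x_k))=1$. If there is no such point, put $x_{k+1}=L$ and stop. Proceed symmetrically to the left of $x_0$. The points $x_k$ cannot accumulate inside $(0,L)$, so the intervals $[x_k,x_{k+1})\cap(0,L)$ form the required partition.
\end{proof}

Let $\{I_k\}$ be such a partition for $(\log_2\phi,\log_2\tphi)$, and $\{J_j\}$ one for $(\log_2\psi,\log_2\tpsi)$. Define $k(x)$ and $j(t)$ by $x\in I_{k(x)}$ and $t\in J_{j(t)}$. Both functions of a pair at least double across an interior block. Therefore
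\begin{equation}\label{E:decay}
\kappa_1(x,s)\le2^{1-|k(x)-k(s)|},\qquad \kappa_2(t,s)\le2^{1-|j(t)-j(s)|}.
\end{equation}
On each $I_k$, one of $\phi,\tphi$ varies by a factor of at most $2$. Hence the two extreme points of a nonempty compact set $E\subset I_k$ can be labelled $x',x''$ in such a way that
\begin{equation}\label{E:flat}
\kappa_1(x',s)\ge\tfrac12\quad\text{and}\quad\kappa_1(s,x'')\ge\tfrac12\qquad\text{for all }s\in E.
\end{equation}
The same holds for $\kappa_2$ and compact subsets of $J_j$.

Call $x$ \emph{regular} if $I_{k(x)-1}$ and $I_{k(x)+1}$ exist and are interior. The points that are not regular fill at most four blocks $I_k$.

\begin{lemma}\label{L:mass}
There is an integer $K\ge1$, depending only on $p$ and $q$, with the following properties.

\textup{(i)} We have $\nu_1(I_k)\le K$ for all $k$. For each regular $x$ there is a Borel set $S_1(x)\subset\{s:|k(s)-k(x)|\le K\}$ such that $\nu_1(S_1(x))\ge1/K$ and $F\ge F(x)/K$ on $S_1(x)$ for every $F\in\F_1$.

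\textup{(ii)} Let $q<\infty$. Then $\nu_2(J_j)\le K$ for all $j$. For each $t\in(0,L)$ there is a Borel set $S_2(t)\subset\{s:|j(s)-j(t)|\le K\}$ such that $\nu_2(S_2(t))\ge1/K$ and $F\ge F(t)/K$ on $S_2(t)$ for every $F\in\F_2$.
\end{lemma}

\begin{proof}
If $0\le h\le1$, $\nu(S)\le M$ and $\int_Sh\,d\nu\ge c$, then $\nu\{s\in S:h(s)\ge c/(2M)\}\ge c/2$. In view of \eqref{E:class}, it is therefore enough to bound the measure of each block from above, and to bound from below the integral of a power of the kernel over boundedly many neighbouring blocks.

(i) Let $\gamma=p$ if $p<\infty$, and $\gamma=1$ otherwise. For $p<\infty$ we have $\phi(x)^p=V(x)+U(x)^p\int_x^LU^{-p}v$, and for $p=\infty$ we have $\phi=\Phi(U)$. In both cases $0\le\eta\le1$, the function $\phi$ is locally absolutely continuous, and $\phi'/\phi=\eta u/U$ a.e. Thus
\[
d\nu_1=(1-\eta)\,d\log\phi=\eta\,d\log\tphi,
\]
and so $\nu_1(I_k)\le\log2$.

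The function $(1-\eta)\phi^\gamma$ equals $V$ or $\Phi(U)-U\Phi'(U)$, so it is nondecreasing. The function $\eta\tphi^{-\gamma}$ equals $\int_\cdot^LU^{-p}v$ or $\Phi'(U)$, so it is nonincreasing. It follows that
\[
1-\eta(s)\ge(1-\eta(x))\kappa_1(s,x)^\gamma\quad(s\ge x),\qquad \eta(s)\ge\eta(x)\kappa_1(s,x)^\gamma\quad(s\le x).
\]
Let $x$ be regular. Let $y$ be the left endpoint of $I_{k(x)-1}$ and $z$ the right endpoint of $I_{k(x)+1}$. Then $\tphi(x)\ge2\tphi(y)$ and $\phi(z)\ge2\phi(x)$, whence
\begin{align*}
\int_y^z\kappa_1(s,x)^\gamma\,d\nu_1(s)
&\ge\eta(x)\int_y^x\Big(\frac{\tphi}{\tphi(x)}\Big)^{2\gamma}d\log\tphi+(1-\eta(x))\int_x^z\Big(\frac{\phi(x)}{\phi}\Big)^{2\gamma}d\log\phi\\
&\ge\frac{1-4^{-\gamma}}{2\gamma}.
\end{align*}

(ii) By \eqref{E:repr}, $\int_0^L\kappa_2(t,s)^q\,d\nu_2(s)=1$ for every $t$. Combined with \eqref{E:flat}, this gives $\nu_2(E)\le2^q$ for compact $E\subset J_j$, and hence $\nu_2(J_j)\le2^q$. By \eqref{E:decay}, the part of the integral over $\{s:|j(s)-j(t)|>N\}$ is at most $2^q\sum_{|l|>N}2^{(1-|l|)q}$. This is less than $\frac12$ for a suitable $N=N(q)$, and then the remaining part is at least $\frac12$.
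\end{proof}

If $q=\infty$, the measure $\nu_2$ does not occur in Theorem~\ref{T:main}. For use in the proof, we then let $\nu_2$ be any absolutely continuous measure with $\nu_2(J_j)=1$ for all $j$.

\begin{lemma}\label{L:count}
Let $0<e<\infty$. Then
\begin{align}
\Big\|\Big\{\sup_{I_k}F\Big\}_k\Big\|_{\ell^e}&\approx\sup_{(0,L)}F+\|F\|_{L^e(\nu_1)}&&\text{for }F\in\F_1,\label{E:d1}\\
\Big\|\Big\{\sup_{J_j}F\Big\}_j\Big\|_{\ell^e}&\approx\|F\|_{L^e(\nu_2)}&&\text{for }F\in\F_2,\text{ if }q<\infty.\label{E:d2}
\end{align}
Furthermore, for all $x,y\in(0,L)$,
\begin{equation}\label{E:count}
1+\nu_1[x,y]\approx1+|k(x)-k(y)|,\qquad 1+\nu_2[x,y]\approx1+|j(x)-j(y)|.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds for the integrals and the measures follow from $\nu_1(I_k),\nu_2(J_j)\le K$.

Conversely, if $x\in I_k$ is regular, then
\[
F(x)^e\le K^{e+1}\int_{S_1(x)}F^e\,d\nu_1\le K^{e+1}\sum_{|l-k|\le K}\int_{I_l}F^e\,d\nu_1 .
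\]
We take the supremum over $x$, sum over $k$, and use $\sup F$ for the at most four remaining blocks. This proves \eqref{E:d1}. The proof of \eqref{E:d2} is the same, with no exceptional blocks.

Now let $x<y$. For each integer $l$ with $1\le l\le\frac{k(y)-k(x)}{2K+1}-1$, choose a point in $I_{k(x)+l(2K+1)}$. These points are regular, and their sets $S_1$ are disjoint subsets of $[x,y]$. This gives the lower bound for $1+\nu_1[x,y]$. For $\nu_2$, the argument is the same if $q<\infty$, and the claim is obvious if $q=\infty$.
\end{proof}

We apply \eqref{E:d2} or \eqref{E:weak} to $R_rf$, and then do the same for the data $(1,p,u,v)$. For every nonincreasing $f$, this gives
\begin{equation}\label{E:norms}
\|f\|_Y\approx\Big\|\Big\{\sup_{J_j}R_rf\Big\}_j\Big\|_{\ell^q},\qquad
\|f\|_X\approx\Big\|\Big\{\sup_{I_k}Pf\Big\}_k\Big\|_{\ell^p}.
\end{equation}
Lemma~\ref{L:count} also gives the following relations, which are trivial when the exponent is infinite:
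\begin{equation}\label{E:AB}
\A(t)\approx\Big\|\Big\{\sup_{x\in I_k}g(x,t)\Big\}_k\Big\|_{\ell^\alpha},\qquad
\B(x)\approx\Big\|\Big\{\sup_{t\in J_j}g(x,t)\Big\}_j\Big\|_{\ell^\beta}.
\end{equation}

\section{Equivalent Discrete Inequalities}\label{S:disc}

Let $\MM$ be the set of those $m\in\Z$ for which $4^m$ is a value of $\psi$, and choose $t_m\in(0,L)$ with $\psi(t_m)=4^m$. Since $\psi(0+)=0$, the set $\MM$ is either $\Z$ or of the form $\{m:m\le m_0\}$, and $t_m\to0$ as $m\to-\infty$. If $\MM=\Z$, then $t_m\to L$ as $m\to\infty$. For a sequence $c=\{c_m\}_{m\in\MM}$, put
\[
\|c\|_\xx=\bigg\|\Big\{\sum_{t_m\in I_k}c_m\Big\}_k\bigg\|_{\ell^p},\qquad
\|c\|_\yy=\bigg\|\Big\{\Big(\sum_{t_m\in J_j}c_m^r\Big)^{\frac1r}\Big\}_j\bigg\|_{\ell^q}.
\]
For $E\subset(0,L)$, we write $c\chi_E=\{c_m\chi_E(t_m)\}_m$. Set
\[
b_m=\frac{\psi(t_m)}{\phi(t_m)},\qquad b(E)=\|b\chi_E\|_{\ell^\rho},
\]
and let $\CC(E)$ be the least constant such that
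\[
\|bc\chi_E\|_\yy\le\CC(E)\|c\chi_E\|_\xx\quad\text{for all sequences }c.
\]

The next lemma will be applied both to the norm of $Y$ and to the function $g$.

\begin{lemma}\label{L:sample}
Let $0<e\le\infty$, and let $f$ be nonincreasing.

\textup{(i)} For every $t\in(0,L)$,
\[
R_ef(t)\ls\big\|\{2^{-|j(t)-j(t_m)|}f(t_m)\psi(t_m)\}_m\big\|_{\ell^e}.
\]

\textup{(ii)} If $E$ is a nonempty finite set of points $t_m$ lying in one block $J_j$, then
\[
\big\|\{f(t_m)\psi(t_m)\}_{t_m\in E}\big\|_{\ell^e}\ls R_ef(\max E).
\]
\end{lemma}

\begin{proof}
For $e<\infty$ we have $\int_s^{s'}D^e\delta/\Delta=\frac re\big(D(s')^e-D(s)^e\big)$. By the norm of $fD$ on an interval we mean its norm in $L^e(\delta/\Delta)$ there, or its supremum if $e=\infty$.

(i) The interval $(0,t]$ is the union of the intervals $(t_m,s_m]$ with $t_m<t$. Here $s_m=\min\{t,t_{m+1}\}$, and $s_m=t$ if $m+1\notin\MM$. The norm of $fD$ on $(t_m,s_m]$ is $\ls f(t_m)D(s_m)$. Since $\psi(s_m)\le4\psi(t_m)$, \eqref{E:decay} gives $j(s_m)\le j(t_m)+3$. Hence
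\[
\frac{D(s_m)}{\tpsi(t)}=\psi(s_m)\kappa_2(s_m,t)\ls\psi(t_m)2^{-|j(t)-j(t_m)|},
\]
and (i) follows.

(ii) Let $t=\max E$. Since $D(t_m)\ge4D(t_{m-1})$, the norm of $fD$ on $(t_{m-1},t_m]$ is $\gtrsim f(t_m)D(t_m)=f(t_m)\psi(t_m)\tpsi(t_m)$. It remains to check that $\tpsi(t)\le2\tpsi(t_m)$ for $t_m\in E$. This is trivial if $E$ is a single point. Otherwise $\psi$ varies on $J_j$ by a factor of at least $4$, so $\tpsi$ varies there by a factor of at most $2$.
\end{proof}

\begin{lemma}\label{L:model}
We have $C\approx\CC((0,L))$.
\end{lemma}

\begin{proof}
By \eqref{E:norms}, Lemma~\ref{L:sample} with $e=r$, and \eqref{E:conv},
\begin{equation}\label{E:Y}
\|f\|_Y\approx\|\{f(t_m)\psi(t_m)\}\|_\yy\quad\text{for every nonincreasing }f.
\end{equation}
Given a sequence $c$, let $h_c=\sum_m\frac{c_m}{\phi(t_m)}\chi_{(0,t_m]}$. Then $Ph_c(s)=\sum_mc_m\kappa_1(t_m,s)$. Using \eqref{E:flat} for finite sets, and \eqref{E:decay}, we get
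\[
\frac12\sum_{t_m\in I_k}c_m\le\sup_{I_k}Ph_c\le\sum_l2^{1-|k-l|}\sum_{t_m\in I_l}c_m .
\]
Thus \eqref{E:norms} and \eqref{E:conv} yield
\begin{equation}\label{E:X}
\|h_c\|_X\approx\|c\|_\xx .
\end{equation}
Since $h_c(t_m)\psi(t_m)\ge b_mc_m$, we obtain $\|bc\|_\yy\ls\|h_c\|_Y\ls C\|c\|_\xx$ for finitely supported $c$. By monotone convergence, $\CC((0,L))\ls C$.

Conversely, let $f$ be nonincreasing. By monotone convergence, we may assume that it vanishes near $L$. Put $a_m=f(t_m)$ for $m\in\MM$ and $a_m=0$ otherwise, and let $c_m=(a_m-a_{m+1})\phi(t_m)$. Then $h_c\le f$, so $\|c\|_\xx\ls\|f\|_X$ by \eqref{E:X}. Moreover,
\[
f(t_m)\psi(t_m)=\sum_{n\ge m}4^{m-n}b_nc_n\le2\sup_{n\ge m}2^{m-n}b_nc_n .
\]
If $m\le n$, $t_m\in J_j$ and $t_n\in J_l$, then $4^{m-n}\le2^{1-(l-j)}$ by \eqref{E:decay}. Summing a geometric series in $m$, we get
\[
\sum_{t_m\in J_j}\big(f(t_m)\psi(t_m)\big)^r\ls\sum_{t_m\in J_j}\sum_{n\ge m}2^{r(m-n)}(b_nc_n)^r
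\ls\sum_{l\ge j}2^{-\frac r2(l-j)}\sum_{t_n\in J_l}(b_nc_n)^r .
\]
By \eqref{E:Y} and \eqref{E:conv}, it follows that $\|f\|_Y\ls\|bc\|_\yy\ls\CC((0,L))\|f\|_X$.
\end{proof}

We now build the common coarsening of the two partitions. The measures $\nu_1,\nu_2$ are nonatomic and finite on compact subsets of $(0,L)$. Applying Lemma~\ref{L:part} to their primitives, we obtain a partition $\{H_n\}$ such that
\begin{equation}\label{E:H}
\min\{\nu_1(H_n),\nu_2(H_n)\}\le1,\quad\text{with equality if $H_n$ is interior.}
\end{equation}
Define $n(x)$ by $x\in H_{n(x)}$. From \eqref{E:H} and \eqref{E:count},
\begin{equation}\label{E:n}
|n(x)-n(y)|\le1+\min_{i=1,2}\nu_i[x,y]\ls1+\min\{|k(x)-k(y)|,|j(x)-j(y)|\}.
\end{equation}
In particular, each $I_k$ and each $J_j$ meets boundedly many blocks $H_n$.

\begin{theorem}\label{T:disc}
We have
\begin{equation}\label{E:disc}
C\approx\|\{\CC(H_n)\}_n\|_{\ell^\theta}.
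\end{equation}
Moreover,
\begin{align}
\CC(E)&=\|\{b(E\cap I_k)\}_k\|_{\ell^\alpha}\quad\text{if $E$ lies in one block $J_j$,}\label{E:locJ}\\
\CC(E)&=\|\{b(E\cap J_j)\}_j\|_{\ell^\beta}\quad\text{if $E$ lies in one block $I_k$.}\label{E:locI}
\end{align}
\end{theorem}

\begin{proof}
Suppose that $E$ is a disjoint union of sets $E_l$ and that, for all $c$,
\begin{equation}\label{E:split}
\|c\chi_E\|_\xx=\|\{\|c\chi_{E_l}\|_\xx\}_l\|_{\ell^{e_1}},\qquad
\|c\chi_E\|_\yy=\|\{\|c\chi_{E_l}\|_\yy\}_l\|_{\ell^{e_2}} .
\end{equation}
Then $\CC(E)=\|\{\CC(E_l)\}\|_{\ell^e}$, with $e$ as in \eqref{E:holder}. The upper bound is immediate from \eqref{E:holder}. For the lower bound, take almost extremal sequences on finitely many of the sets $E_l$, multiply them by arbitrary nonnegative numbers, add them, and use \eqref{E:holder} again. The same statement holds with $\approx$ in place of the equalities.

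On a subset of $I_k\cap J_j$, the functionals $\|\cdot\|_\xx$ and $\|\cdot\|_\yy$ are those of $\ell^1$ and $\ell^r$. So $\CC(E)=b(E)$ for such a subset $E$, by \eqref{E:holder}.

If $E\subset J_j$, then \eqref{E:split} holds for the sets $E\cap I_k$ with $(e_1,e_2)=(p,r)$. If $E\subset I_k$, it holds for the sets $E\cap J_j$ with $(e_1,e_2)=(1,q)$. This proves \eqref{E:locJ} and \eqref{E:locI}.

Finally, the blocks $H_n$ cut each $I_k$ and each $J_j$ into boundedly many pieces. Hence \eqref{E:split} holds, with $\approx$, for $E=(0,L)$, the sets $H_n$ and $(e_1,e_2)=(p,q)$. Now \eqref{E:disc} follows from Lemma~\ref{L:model}.
\end{proof}

\section{Antidiscretization}\label{S:anti}

We first compare the local constants with $\A$ and $\B$.

\begin{lemma}\label{L:local}
\textup{(i)} For all $x,t\in(0,L)$,
\[
\A(t)\ls\sup_j2^{-\frac14|j-j(t)|}\CC(J_j),\qquad \B(x)\ls\sup_k2^{-\frac14|k-k(x)|}\CC(I_k).
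\]

\textup{(ii)} If $E$ lies in one block $J_j$, then $\CC(E)\ls\sup_E\A$. If $E$ lies in one block $I_k$, then $\CC(E)\ls\sup_E\B$.
\end{lemma}

\begin{proof}
The function $f_x$ from \eqref{E:gR} satisfies $f_x(t_m)\psi(t_m)=b_m\kappa_1(x,t_m)$.

(i) By Lemma~\ref{L:sample}(i) with $e=\rho$, \eqref{E:decay} and \eqref{E:conv},
\[
g(x,t)\ls\big\|\{2^{-|k-k(x)|-|j-j(t)|}\,b(I_k\cap J_j)\}_{k,j}\big\|_{\ell^\rho}
\ls\sup_{k,j}2^{-\frac12|k-k(x)|-\frac12|j-j(t)|}\,b(I_k\cap J_j).
\]
We insert this into the first relation in \eqref{E:AB}. By \eqref{E:conv} and \eqref{E:locJ},
\[
\A(t)\ls\Big\|\Big\{\sup_j2^{-\frac12|j-j(t)|}b(I_k\cap J_j)\Big\}_k\Big\|_{\ell^\alpha}
\le\big\|\{2^{-\frac12|j-j(t)|}\CC(J_j)\}_j\big\|_{\ell^\alpha}.
\]
One more application of \eqref{E:conv} gives the estimate of $\A$. The estimate of $\B$ follows in the same way from the second relation in \eqref{E:AB} and from \eqref{E:locI}.

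(ii) By monotone convergence, we may assume that $E$ is a nonempty finite set of points $t_m$. If $E'$ is such a set and lies in one block $J_j$, then Lemma~\ref{L:sample}(ii) gives
\begin{equation}\label{E:low}
\big\|\{b_m\kappa_1(x,t_m)\}_{t_m\in E'}\big\|_{\ell^\rho}\ls g(x,\max E')\quad\text{for every }x\in(0,L).
\end{equation}

Let $E\subset J_j$ and $t=\max E$. If $E\cap I_k\neq\emptyset$, then \eqref{E:flat} provides $x\in I_k$ with $\kappa_1(x,\cdot)\ge\frac12$ on $E\cap I_k$. Hence \eqref{E:low} with $E'=E$ gives $b(E\cap I_k)\ls\sup_{I_k}g(\cdot,t)$. By \eqref{E:locJ} and \eqref{E:AB}, $\CC(E)\ls\A(t)$.

Let $E\subset I_k$. By \eqref{E:flat}, there is $x\in E$ with $\kappa_1(x,\cdot)\ge\frac12$ on $E$. Hence \eqref{E:low} with $E'=E\cap J_j$ gives $b(E\cap J_j)\ls\sup_{J_j}g(x,\cdot)$. By \eqref{E:locI} and \eqref{E:AB}, $\CC(E)\ls\B(x)$.
\end{proof}

\begin{lemma}\label{L:coarse}
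There is $\varepsilon>0$, depending only on $p,q,r$, such that for every $n$,
\begin{equation}\label{E:up}
\sup_{H_n}(\A+\B)\ls\sup_l2^{-\varepsilon|n-l|}\CC(H_l).
\end{equation}
On the other hand,
\begin{equation}\label{E:down}
\CC(H_n)\ls\sup_{H_n}\A\quad\text{if }\nu_2(H_n)\le1,\qquad
\CC(H_n)\ls\sup_{H_n}\B\quad\text{if }\nu_1(H_n)\le1.
\end{equation}
\end{lemma}

\begin{proof}
The set function $\CC$ is monotone. If $E$ is covered by boundedly many sets $E_i$, then the quasi-triangle inequality for $\|\cdot\|_\yy$ gives $\CC(E)\ls\max_i\CC(E\cap E_i)$.

Consequently, for each $j$ there is a block $H_l$ meeting $J_j$ such that $\CC(J_j)\ls\CC(H_l)$. If $t\in H_n$, then $|n-l|\ls1+|j-j(t)|$ by \eqref{E:n}. So Lemma~\ref{L:local}(i) gives \eqref{E:up} for $\A$. The argument for $\B$ is the same.

If $\nu_2(H_n)\le1$, then $H_n$ meets boundedly many blocks $J_j$, by \eqref{E:count}. Applying Lemma~\ref{L:local}(ii) to the sets $H_n\cap J_j$, we get the first estimate in \eqref{E:down}. The second follows likewise from the sets $H_n\cap I_k$.
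\end{proof}

It remains to turn the sum over $n$ into an integral. Put
\[
\pi_2(t)=\int_0^L\frac{d\nu_1(x)}{(1+\nu_1[x,t]+\nu_2[x,t])^3},\qquad
\pi_1(x)=\int_0^L\frac{d\nu_2(t)}{(1+\nu_1[x,t]+\nu_2[x,t])^3}.
\]
For $q<p$ we then have
\begin{equation}\label{E:B3}
B_3^\theta=\int_0^L\A^\theta\pi_2\,d\nu_2+\int_0^L\B^\theta\pi_1\,d\nu_1 .
\end{equation}

\begin{lemma}\label{L:pi}
Let $E\subset(0,L)$ be an interval.

\textup{(i)} We have $\pi_2\le1$ and $\int_E\pi_2\,d\nu_2\le\min\{\nu_2(E),\nu_1(E)+2\}$.

\textup{(ii)} If $\nu_1(E)\ge1$, then $\pi_2\ge(2+\nu_2(E))^{-3}$ on $E$.

\noindent The same holds with the indices $1$ and $2$ interchanged.
\end{lemma}

\begin{proof}
Fix $t$ and $i\in\{1,2\}$. Since $\nu_i$ is nonatomic, the map $x\mapsto\operatorname{sgn}(x-t)\,\nu_i[x,t]$ carries the restriction of $\nu_i$ to any interval onto Lebesgue measure on an interval. We use this change of variables throughout.

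(i) First, $\pi_2\le2\int_0^\infty(1+s)^{-3}\,ds=1$, which also gives the bound $\nu_2(E)$. Next, let $d(x)=\inf_{t\in E}\nu_1[x,t]$. By Fubini's theorem,
\[
\int_E\pi_2\,d\nu_2\le\int_0^L\int_0^L\frac{d\nu_2(t)}{(1+d(x)+\nu_2[x,t])^3}\,d\nu_1(x)\le\int_0^L\frac{d\nu_1(x)}{(1+d(x))^2}.
\]
The set $E$ contributes $\nu_1(E)$ to the last integral. Each component of $(0,L)\setminus E$ contributes at most $\int_0^\infty(1+s)^{-2}\,ds=1$.

(ii) Let $t\in E$. The set $\{x\in E:\nu_1[x,t]\le1\}$ has $\nu_1$-measure at least $1$. On this set, $1+\nu_1[x,t]+\nu_2[x,t]\le2+\nu_2(E)$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:H} and Lemma~\ref{L:coarse},
\begin{equation}\label{E:sup}
\sup_n\CC(H_n)\approx B_1+B_2 .
\end{equation}

(i) Here $\theta=\infty$, so the claim follows from \eqref{E:disc} and \eqref{E:sup}.

(ii) Here $\theta<\infty$ and $q<\infty$. We begin with the lower bound for $C$. By \eqref{E:disc} and \eqref{E:sup}, $B_1+B_2\ls C$. By \eqref{E:H} and Lemma~\ref{L:pi}(i), each $H_n$ has measure at most $3$ with respect to both $\pi_1\nu_1$ and $\pi_2\nu_2$. Using \eqref{E:B3}, \eqref{E:up}, \eqref{E:conv} and \eqref{E:disc}, we obtain
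\[
B_3^\theta\ls\sum_n\sup_{H_n}(\A+\B)^\theta\ls\sum_n\CC(H_n)^\theta\approx C^\theta .
\]

For the upper bound, we may assume that $B_1+B_2<\infty$. Call $n$ \emph{exceptional} if $H_n$ is not interior or contains a point that is not regular. There are boundedly many exceptional indices, because the points that are not regular fill at most four blocks $I_k$. By \eqref{E:sup}, these indices contribute $\ls(B_1+B_2)^\theta$ to $\sum_n\CC(H_n)^\theta$. By \eqref{E:H}, every other index belongs to at least one of the sets
\begin{align*}
\mathcal N_1&=\{n\text{ not exceptional}:\nu_1(H_n)=1\le\nu_2(H_n)\},\\
\mathcal N_2&=\{n\text{ not exceptional}:\nu_2(H_n)=1\le\nu_1(H_n)\}.
\end{align*}

Let $n\in\mathcal N_2$. By \eqref{E:down}, there is $\tau_n\in H_n$ with $\CC(H_n)\ls\A(\tau_n)$. Let $E_n$ be the union of $H_n$ and the blocks $J_j$ with $|j-j(\tau_n)|\le K$. This is an interval containing $S_2(\tau_n)$, and it satisfies $\nu_1(E_n)\ge1$ and $\nu_2(E_n)\le1+(2K+1)K$. By Lemma~\ref{L:pi}(ii), $\pi_2\gtrsim1$ on $E_n$. Since $\A\in\F_2$, Lemma~\ref{L:mass}(ii) gives
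\[
\CC(H_n)^\theta\ls\A(\tau_n)^\theta\ls\int_{S_2(\tau_n)}\A^\theta\,d\nu_2\ls\int_{S_2(\tau_n)}\A^\theta\pi_2\,d\nu_2 .
\]
If $t\in S_2(\tau_n)$, then $|n(t)-n|\ls1$ by \eqref{E:n}. Thus each point lies in boundedly many of the sets $S_2(\tau_n)$, and
\[
\sum_{n\in\mathcal N_2}\CC(H_n)^\theta\ls\int_0^L\A^\theta\pi_2\,d\nu_2 .
\]

Let $n\in\mathcal N_1$. By \eqref{E:down}, there is $\xi_n\in H_n$ with $\CC(H_n)\ls\B(\xi_n)$, and $\xi_n$ is regular. The union of $H_n$ and the blocks $I_k$ with $|k-k(\xi_n)|\le K$ is an interval of $\nu_2$-measure at least $1$ and of bounded $\nu_1$-measure. So $\pi_1\gtrsim1$ on it. Since $\B\in\F_1$, Lemma~\ref{L:mass}(i) and \eqref{E:n} give, as above,
\[
\sum_{n\in\mathcal N_1}\CC(H_n)^\theta\ls\sum_{n\in\mathcal N_1}\int_{S_1(\xi_n)}\B^\theta\pi_1\,d\nu_1\ls\int_0^L\B^\theta\pi_1\,d\nu_1 .
\]
Adding the three contributions and using \eqref{E:disc} and \eqref{E:B3}, we conclude that $C\ls B_1+B_2+B_3$.
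\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:single}]
Since $\pi_1,\pi_2\le1$, we have $B_3^\theta\le B_4^\theta+B_5^\theta$. The upper bound for $C$ follows from Theorem~\ref{T:main}.

Next, the bounds $\nu_1(I_k),\nu_2(J_j)\le K$, Lemma~\ref{L:local}(i) and \eqref{E:conv} give
\[
B_4\ls\|\{\CC(J_j)\}\|_{\ell^\theta},\qquad B_5\ls\|\{\CC(I_k)\}\|_{\ell^\theta}.
\]
The proof of Theorem~\ref{T:disc} shows that $\|\{\CC(E_l)\}\|_{\ell^\theta}\le\CC((0,L))$ for any partition $\{E_l\}$ such that, for all $c$,
\[
\|c\|_\xx\le\|\{\|c\chi_{E_l}\|_\xx\}_l\|_{\ell^p}\quad\text{and}\quad\|c\|_\yy\ge\|\{\|c\chi_{E_l}\|_\yy\}_l\|_{\ell^q}.
\]
The first inequality is an equality for $\{I_k\}$, and it holds for every partition if $p\le1$. The second is an equality for $\{J_j\}$, and it holds for every partition if $r\le q$. By Lemma~\ref{L:model}, we get $B_4\ls C$ if $p\le1$, and $B_5\ls C$ if $r\le q$.

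For the examples, let $L=1$ and $\lambda(t)=(1-\log t)^{-1/\theta}$, so that $\int_0^1\lambda(t)^\theta\,dt/t=\infty$. Note that $\A(t)$ and $\B(t)$ are always at least $g(t,t)\approx\psi(t)/\phi(t)$.

Let $p>1$, so that $\theta<\beta$. Take $U(t)=t$, $\Delta(t)=t^{2r}$, $w(t)=t^{q-1}\lambda(t)^q$, and $v(t)=t^p$, or $v(t)=t$ if $p=\infty$. Then $\phi(t)\approx t$ and $\psi(t)\approx t\lambda(t)$, and so $b_m\approx(1+|m|)^{-1/\theta}$. Since $\tphi\approx1$, there are finitely many blocks $I_k$. Since $\tpsi(t)\approx t/\lambda(t)$, the blocks $J_j$ have bounded measure with respect to $dt/t$, and each contains boundedly many points $t_m$. Lemma~\ref{L:model} and \eqref{E:locI} give $C\ls\|b\|_{\ell^\beta}<\infty$. On the other hand, $d\nu_2\approx dt/t$ and $\A\gtrsim\lambda$, so $B_4=\infty$.

Let $q<r$, so that $\theta<\alpha$. Take $U(t)=t^2$, $\Delta(t)=t^r$, $w(t)=t^q$, and $v(t)=t^{p-1}\lambda(t)^{-p}$, or $v(t)=t/\lambda(t)$ if $p=\infty$. Then $\psi(t)\approx t$ and $\phi(t)\approx t/\lambda(t)$, and again $b_m\approx(1+|m|)^{-1/\theta}$. This time there are finitely many blocks $J_j$. The blocks $I_k$ have bounded measure with respect to $dt/t$, and each contains boundedly many points $t_m$. Lemma~\ref{L:model} and \eqref{E:locJ} give $C\ls\|b\|_{\ell^\alpha}<\infty$, and in particular $B_2<\infty$. By \eqref{E:d1},
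\[
(B_2+B_5)^\theta\approx\sum_k\sup_{I_k}\B^\theta\gtrsim\int_0^1\lambda(t)^\theta\,\frac{dt}t=\infty .
\]
Hence $B_5=\infty$.
\end{proof}

\end{document}
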